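\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Stability of Just Infinite Rings\\ via the Standard Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bell, Farina, and Pendergrass-Rice showed that a non-PI right noetherian just infinite algebra whose center is the algebraically closed ground field stays just infinite under every extension of scalars. We give a short proof whose only outside ingredient is Goldie's theorem. It rests on the observation that each central fraction preserves the span of the values of some standard polynomial (\ref{lem:stable}). The condition on the center is necessary, and it is automatic unless the algebra is simple (\ref{thm:main}). We also give a short proof of their companion result on countably generated algebras over uncountable fields (\ref{thm:big}).
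\end{abstract}

\section{Introduction}

An infinite dimensional algebra may fail to be simple and yet come so close that all of its proper quotients are finite dimensional. Central simple algebras stay simple when the ground field is enlarged, and one would like a similar statement for this wider class. The relevant terms are these.

\begin{definition}
An infinite dimensional algebra $A$ over a field $k$ is \emph{just infinite} if $\dim_k(A/I)<\infty$ for every nonzero ideal $I$ of $A$.
\end{definition}

The class includes $k[x]$ and all infinite dimensional simple algebras. Less obvious members come from projective geometry \cite{RRZ} and from groups acting on trees \cite{Bartholdi}. Their behavior under a change of field was taken up by Bell, Farina, and Pendergrass-Rice \cite{BFP}, whose terminology we follow.

\begin{definition}
A $k$-algebra $A$ is \emph{stably just infinite} if, for each field $K\supseteq k$, the $K$-algebra $A\otimes_kK$ is just infinite.
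\end{definition}

Our purpose is to give a simpler proof of the main theorem of \cite{BFP}, in the following form.

\begin{theorem}\label{thm:main}
Suppose that $A$ is a right noetherian just infinite algebra over an algebraically closed field $k$, and that $A$ satisfies no polynomial identity.
\begin{enumerate}
\item[(a)] If $Z(A)=k$, then $A$ is stably just infinite.
\item[(b)] If $A$ is not simple, then $Z(A)=k$, so $A$ is stably just infinite.
\item[(c)] If $Z(A)\neq k$, then $A$ is not stably just infinite.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Corollary 4.2]{BFP}. The result is announced in \cite[Theorem 1.3]{BFP} without the condition $Z(A)=k$. By (b), the omission matters only for simple algebras with a center larger than $k$. Such algebras exist (\S\ref{sec:example}), and by (c) the conclusion fails for all of them. Thus Theorem \ref{thm:main} gives the announced statement in every case in which it is true.

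The only earlier proof that we know of is the original one, and we keep its plan: show that each central element $t$ of the Goldie quotient ring is algebraic over $k$ by studying $B=A[t]$. In \cite[Proposition 4.1]{BFP}, a lemma of Farkas and Small \cite{FS} on matrix identities and a chain argument in $B$ show that every nonzero element of $k[t]$ is a unit of $B$. The quotient of $B$ by a nonzero maximal ideal is then analyzed by means of Kaplansky's theorem, the Artin--Tate lemma, and the Nullstellensatz. The equality $Z(A)=k$ in (b) is obtained separately, from two lemmas of Farkas and Small \cite[Proposition 2.3]{BFP}.

Here a pigeonhole argument produces a nonzero ideal common to $A$ and $B$, and it follows at once that $A$ has finite codimension in $B$. This one fact replaces all of the steps just listed. The idea of studying a non-PI just infinite algebra through ideals generated by values of polynomials is due to Farkas and Small. The use of an alternating polynomial to find an ideal shared with a central extension recalls the absorption of traces in the PI theory of Razmyslov \cite{Razmyslov} and Zubrilin \cite{Zubrilin}, although no trace identity is needed here.

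Stability is also known under other hypotheses; see \cite[Lemma 1.8]{RRZ} for graded algebras and \cite{BS} for affine algebras of quadratic growth. The second stability theorem of \cite{BFP} has no chain condition, and it too has a short proof.

\begin{theorem}[{\cite[Theorem 1.5]{BFP}}]\label{thm:big}
Over an uncountable algebraically closed field, every countably generated just infinite algebra is stably just infinite.
\end{theorem}

In \S\ref{sec:ji} we construct the common ideal, and in \S\ref{sec:closure} we reduce stability to a statement about the center of the quotient ring. Theorem \ref{thm:main} is proved in \S\ref{sec:noeth}, and Theorem \ref{thm:big} is proved independently in \S\ref{sec:big}. We close in \S\ref{sec:example} with an algebra to which part (c) applies.

Algebras are associative with $1$, and ideals are two-sided. An element is \emph{regular} if it is neither a left nor a right zero divisor.

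\section{Just Infinite Algebras}\label{sec:ji}

The standard polynomial
\[
s_n(x_1,\dots,x_n)=\sum_{\pi\in S_n}\sgn(\pi)\,x_{\pi(1)}\cdots x_{\pi(n)}
\]
is multilinear, and in every characteristic it vanishes when two arguments are equal. These two properties yield the key lemma.

\begin{lemma}\label{lem:stable}
Let $A$ be a non-PI just infinite subalgebra of a $k$-algebra $Q$. Let $t\in Z(Q)$, and suppose that $tb\in A$ for some nonzero $b\in A$. Then $tJ\subseteq J$ for some nonzero ideal $J$ of $A$.
\end{lemma}

\begin{proof}
The set $I=\{a\in A\mid ta\in A\}$ is a nonzero ideal of $A$, so we may fix an integer $n>\dim_k(A/I)$. Extend a basis of $I$ to a basis of $A$. Let $W$ be the $k$-span of the values of $s_n$ on $A$. As $A$ is not PI, $W\neq 0$.

The space $W$ is spanned by the elements $s_n(a_1,\dots,a_n)$ in which $a_1,\dots,a_n$ are distinct basis vectors. Fewer than $n$ basis vectors lie outside $I$, so some $a_i$ belongs to $I$. Then $ta_i\in A$, and since $t$ is central,
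\[
t\,s_n(a_1,\dots,a_n)=s_n(a_1,\dots,ta_i,\dots,a_n)\in W.
\]
Hence $tW\subseteq W$, and we take $J=AWA$.
\end{proof}

We shall take $Q$ to be the quotient ring of $A$. All just infinite algebras are prime \cite{FP}, and for a right noetherian one this is immediate. Indeed, if $IJ=0$ for nonzero ideals $I$ and $J$, then $I$ is a finitely generated right $A/J$-module. So both $I$ and $A/I$ are finite dimensional, which is impossible. We may therefore use Goldie's theorem \cite[\S\S2.2--2.3]{MR}, in the following form.

\begin{theorem}[Goldie]\label{thm:goldie}
A prime right noetherian ring $A$ is a subring of a simple artinian ring $Q(A)$ in which the regular elements of $A$ are units and every element has the form $ab^{-1}$, with $a,b\in A$ and $b$ regular. Every nonzero ideal of $A$ contains a regular element.
\end{theorem}

We write $C(A)$ for the center of $Q(A)$, which is a field. An element of $Q(A)$ that commutes with $A$ commutes with every $ab^{-1}$, and so lies in $C(A)$. In particular, $Z(A)=A\cap C(A)$.

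\section{Central Closure}\label{sec:closure}

The next reduction is known. In \cite[Theorem 3.4]{BFP} it is deduced from a lemma of Erickson, Martindale, and Osborn \cite{EMO} on centrally closed algebras. To keep our account self-contained, we give the classical argument with a tensor of minimal length.

\begin{proposition}\label{prop:closed}
A right noetherian just infinite $k$-algebra $A$ with $C(A)=k$ is stably just infinite.
\end{proposition}

\begin{proof}
Let $K\supseteq k$ be a field. Certainly $\dim_K(A\otimes_kK)=\infty$. Given a nonzero ideal $N$ of $A\otimes_kK$, choose
\[
0\neq u=a_1\otimes\lambda_1+\dots+a_m\otimes\lambda_m\in N
\]
with $m$ minimal. Then the $\lambda_i$ are linearly independent over $k$, and $a_1\neq0$. The coefficients of $\lambda_1$ in the elements of $N\cap\sum_iA\otimes\lambda_i$ form a nonzero ideal of $A$, so we may choose $u$ with $c=a_1$ regular.

For $x\in A$, the element
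\[
(cx\otimes1)u-u(xc\otimes1)=\sum_{i=2}^m(cxa_i-a_ixc)\otimes\lambda_i
\]
of $N$ is zero, by the minimality of $m$. Thus $x(a_ic^{-1})=(c^{-1}a_i)x$ for all $i$ and all $x\in A$. Setting $x=1$ gives $a_ic^{-1}=c^{-1}a_i$, so this element commutes with $A$ and lies in $C(A)=k$. Consequently $u=c\otimes\lambda$ with $0\neq\lambda\in K$. Therefore $N$ contains $AcA\otimes_kK$, whose codimension over $K$ is $\dim_k(A/AcA)<\infty$.
\end{proof}

\section{Noetherian Just Infinite Algebras}\label{sec:noeth}

We now combine Lemma \ref{lem:stable} with the conductor argument familiar from commutative algebra. The field $k$ is arbitrary in the following proposition.

\begin{proposition}\label{prop:integral}
Let $A$ be a non-PI right noetherian just infinite $k$-algebra, and let $t\in C(A)$. Then $p(t)\in Z(A)$ for some monic $p\in k[X]$ of positive degree.
\end{proposition}

\begin{proof}
Writing $t=ab^{-1}$, we have $tb\in A$. So Lemma \ref{lem:stable} gives a nonzero ideal $J$ of $A$ which is also an ideal of $B=A[t]\subseteq Q(A)$. Let $c\in J$ be a regular element of $A$. Left multiplication by $c$ embeds the right $A$-module $B$ in $A$, so $B$ is finitely generated. Hence $B/J$ is a finitely generated module over the finite dimensional algebra $A/J$. The powers $t,t^2,t^3,\dots$ are therefore linearly dependent modulo $J$. This gives a monic $p$ of positive degree with $p(t)\in J\cap C(A)\subseteq Z(A)$.
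\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) If $Z(A)=k$, Proposition \ref{prop:integral} shows that the field $C(A)$ is algebraic over $k$. So $C(A)=k$, and Proposition \ref{prop:closed} applies.

(b) Let $0\neq z\in Z(A)$. By Proposition \ref{prop:integral}, $p(z^{-1})\in Z(A)$ for some monic $p$ of degree $r\geq1$. Multiplying by $z^{r-1}$ shows that $z^{-1}\in Z(A)$. Thus $Z(A)$ is a field, whether or not $A$ is simple. If $A$ has a nonzero proper ideal $M$, this field embeds in the finite dimensional algebra $A/M$, and so it equals $k$.

(c) Let $K$ be the field $Z(A)$, and let $z\in K\setminus k$. Multiplication $A\otimes_kK\to A$ is a surjection of $K$-algebras that kills the nonzero element $z\otimes1-1\otimes z$. If $A\otimes_kK$ were just infinite, then $d=\dim_KA$ would be finite, and $A$ would satisfy the identity $s_{d+1}$.
\end{proof}

\section{Algebras over Uncountable Fields}\label{sec:big}

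The proof of Theorem \ref{thm:big} in \cite{BFP} has two cases. The non-PI case bounds the dimension of the extended center, a method later generalized by Moskowicz \cite{Moskowicz}. The PI case uses a classification of PI stably just infinite algebras, together with a theorem that Bell \cite{Bell} proved by specializing to the ground field. Both cases follow directly from the familiar Lefschetz principle: descend to a countable field, and embed that field back into $k$.

\begin{proof}[Proof of Theorem \ref{thm:big}]
Let $A$ be the algebra and $k$ the field. Choose a countable basis of $A$ containing $1$. Its structure constants generate a countable subfield $k_0$ of $k$, and its $k_0$-span is a $k_0$-algebra $A_0$. For a field $L\supseteq k_0$, put $A_L=A_0\otimes_{k_0}L$. Then $A_k=A$, and $A_K=A\otimes_kK$ for any field $K\supseteq k$.

It suffices to show that each nonzero $u\in A_K$ generates an ideal of finite codimension. We have $u\in A_F$ for some subfield $F\subseteq K$ that is finitely generated over $k_0$. As $k$ is algebraically closed and has infinite transcendence degree over $k_0$, there is a $k_0$-embedding $F\to k$. It carries $u$ to a nonzero element $v\in A$. Extending the scalars of $A_F/A_FuA_F$ along $F\subseteq K$ and along $F\to k$, we get
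\[
\dim_K(A_K/A_KuA_K)=\dim_F(A_F/A_FuA_F)=\dim_k(A/AvA)<\infty.\qedhere
\]
\end{proof}

\section{An Example}\label{sec:example}

Hilbert's twisted Laurent series show that case (c) of Theorem \ref{thm:main} occurs over every algebraically closed field $k$. Let $F=k(q,x)$ be a rational function field in two variables, and let $\sigma$ be the $k(q)$-automorphism of $F$ with $\sigma(x)=qx$. Let $D=F((y;\sigma))$, where $yf=\sigma(f)y$ for $f\in F$. This is a division ring of infinite dimension over $k$, so it is noetherian and just infinite.

The element $q$ is central, so $Z(D)\neq k$. If $\sum_if_iy^i$ commutes with $x$, then $(q^i-1)f_i=0$ for all $i$. Hence $Z(D)\subseteq F$, and the powers of $y$ are linearly independent over $Z(D)$. By Kaplansky's theorem \cite[13.3.8]{MR}, a PI division ring is finite dimensional over its center, so $D$ is not PI. Theorem \ref{thm:main}(c) now shows that $D$ is not stably just infinite over $k$.

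\begin{thebibliography}{99}

\bibitem{Bartholdi} L. Bartholdi, Branch rings, thinned rings, tree enveloping rings, \emph{Israel J. Math.} 154 (2006), 93--139.

\bibitem{Bell} J. P. Bell, Noetherian algebras over algebraically closed fields, \emph{J. Algebra} 310 (2007), 148--155; arXiv:math/0606209.

\bibitem{BFP} J. Bell, J. Farina, and C. Pendergrass-Rice, Stably just infinite rings, arXiv:math/0703774 (2007). Statements and their numbers are quoted from this version.

\bibitem{BS} J. P. Bell and A. Smoktunowicz, Extended centres of finitely generated prime algebras, arXiv:0704.2378 (2007).

\bibitem{EMO} T. S. Erickson, W. S. Martindale III, and J. M. Osborn, Prime nonassociative algebras, \emph{Pacific J. Math.} 60 (1975), 49--63.

\bibitem{FP} J. Farina and C. Pendergrass, A few properties of just infinite algebras, \emph{Comm. Algebra} 35 (2007), 1703--1707.

\bibitem{FS} D. R. Farkas and L. W. Small, Algebras which are nearly finite dimensional and their identities, \emph{Israel J. Math.} 127 (2002), 245--251.

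\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, revised edition, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem{Moskowicz} V. Moskowicz, Prime affine algebras of GK dimension two which are almost PI algebras, arXiv:1102.1416 (2011).

\bibitem{Razmyslov} Yu. P. Razmyslov, The Jacobson radical in PI-algebras, \emph{Algebra i Logika} 13 (1974), 337--360.

\bibitem{RRZ} Z. Reichstein, D. Rogalski, and J. J. Zhang, Projectively simple rings, \emph{Adv. Math.} 203 (2006), 365--407.

\bibitem{Zubrilin} K. A. Zubrilin, Algebras satisfying Capelli identities, \emph{Sb. Math.} 186 (1995), 359--370.

\end{thebibliography}

\end{document}
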